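\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{stmt}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\G}{G}

\def\WW{\mathcal{W}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\kk{\mathbb{K}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\LieG{\mathfrak{g}}
\def\LieN{\mathfrak{n}}
\def\LieP{\mathfrak{p}}

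\begin{document}

\subjclass[2020]{13A50, 14L24, 14L30, 14M15, 22E46}
\title{Tensor invariants and stability indices of all semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every connected semisimple algebraic group~$G$ we find all numbers~$m$ such that the $m$-th tensor power of every nonzero $G$-module has a nonzero invariant. This extends a theorem of Anisimov on simply connected groups. We also find all~$m$ such that the diagonal action of~$G$ on~$m$ copies of every irreducible affine $G$-variety is stable. This gives the exact values of both stability indices of~$G$ and proves Anisimov's conjecture on the metastability index.
\end{abstract}

\maketitle

\section{Introduction}

An action of a reductive group on an irreducible affine variety is \emph{stable} if the orbits of points in general position are closed~\cite{Po70}. Arzhantsev~\cite{Arz}, using results of Vinberg~\cite{Vi}, showed that for a semisimple group~$G$ and an affine $G$-variety~$X$ the diagonal action $G:X^m$ is stable for all large~$m$. For small~$m$ the answer may depend on parity. For instance, the action $\Sp_{2n}:(\kk^{2n})^m$ is stable exactly when $m$ is even or $m\geq 2n$. Tensor invariants behave in a similar way: the same condition on~$m$ is necessary and sufficient for $(\kk^{2n+1})^{\otimes m}$ to contain a nonzero $\SO_{2n+1}$-invariant. Since $\SO_{2n+1}$ has trivial centre, the centre does not explain the missing odd values.

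Anisimov~\cite{An} studied both questions for all modules and all varieties at once. He answered the question about tensors for simply connected groups and left the other groups open. For diagonal actions he obtained lower and upper bounds on the number of copies, and conjectured that the lower bound is attained for simple groups. In this article both questions are answered for all semisimple groups.

We now state the results. The ground field~$\kk$ is algebraically closed of characteristic zero, and varieties are irreducible. Unless stated otherwise, $G$ is connected and semisimple; a simple group may have a finite centre. Fundamental weights~$\varpi_i$ are numbered as in Bourbaki. We write $\NN_{\geq a}=\{a,a+1,\dots\}$ and $\NN=\NN_{\geq1}$.

\begin{definition}[\cite{An}]
The semigroup $M(G)$ consists of all $m\in\NN$ such that $(V^{\otimes m})^G\neq0$ for every nonzero rational $G$-module~$V$. Its least element is denoted by~$m(G)$.
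\end{definition}

For a simple group~$G$ let $z(G)$ be the exponent of its centre. Put $c(G)=n$ in type~$A_{n-1}$, $c(G)=4$ in type~$D_n$ with $n$ odd, $c(G)=3$ in type~$\E_6$, and $c(G)=2$ in the other types. Theorem~1 of~\cite{An} says that for simply connected simple groups
\begin{equation}\label{expected}
M(G)=z(G)\NN\cap\NN_{\geq c(G)}.
\end{equation}

\begin{thm}\label{thm-M}
Formula~\eqref{expected} holds for all simple groups except $\SO_{2n+1}$ with $n\geq2$ and $\PSp_{2n}$ with $n\geq4$. For the simple groups that are not simply connected the semigroups are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l||l|l|}
\hline
$G$ & $M(G)$ & $G$ & $M(G)$\\
\hline
$\SL_n/\mu_d$ & $\frac nd\NN\cap\NN_{\geq n}$ & $\SO_{4n}$ and half-spin groups & $2\NN$\\
$\SO_{2n+1}$ & $2\NN\cup\NN_{\geq2n}$ & $\PSO_{4n}$ & $\NN_{\geq2}$\\
$\PSp_6$ & $\NN_{\geq2}$ & $\SO_{4n+2}$ & $2\NN\cap\NN_{\geq4}$\\
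$\PSp_{2n}$, $n\geq4$ & $\{2\}\cup\NN_{\geq4}$ & $\PSO_{4n+2}$ & $\NN_{\geq4}$\\
adjoint $\E_6$ & $\NN_{\geq3}$ & adjoint $\E_7$ & $\NN_{\geq2}$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The next statement extends \cite[Proposition~2]{An} from direct to almost direct products.

\begin{stmt}\label{prop-M}
If $G_1,\dots,G_s$ are the simple normal subgroups of~$G$, then $M(G)=\bigcap_i M(G_i)$.
\end{stmt}

By \cite[Proposition~1]{An} and the remark following it, $M(G)$ is unchanged when the unipotent radical is factored out, and it is empty for a connected reductive group that is not semisimple. So we obtain $M(G)$ for every connected affine algebraic group.

We turn to diagonal actions.

\begin{definition}
Let $S(G)$ be the set of all $m\in\NN$ such that the action $G:X^m$ is stable for every affine $G$-variety~$X$.
\end{definition}

\begin{thm}\label{thm-criterion}
A number $m$ belongs to $S(G)$ if and only if, for every parabolic subgroup $P\subseteq G$, the intersection of $m$ conjugates of~$P$ in general position is reductive.
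\end{thm}

The \emph{metastability index} $s_m(G)$ of~\cite{An} is the least~$k$ such that $G:X^k$ is stable for every affine variety~$X$ with an effective action of~$G$. The \emph{stability index} $s_s(G)$ is the least number from which on all~$k$ have this property.

\begin{thm}\label{thm-S}
The set $S(G)$ is a semigroup, and it does not change if only effective actions are considered. It is the intersection of the semigroups $S(G_i)$ over the simple normal subgroups of~$G$. For a simple group it depends only on the type:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
Type of $G$ & $S(G)$ & $s_m(G)$ & $s_s(G)$\\
\hline
$A_{n-1}$, $n\geq2$ & $\NN_{\geq n}$ & $n$ & $n$\\
$C_n$, $n\geq2$ & $2\NN\cup\NN_{\geq2n}$ & $2$ & $2n$\\
$B_n$, $n\geq4$ & $\{2\}\cup\NN_{\geq4}$ & $2$ & $4$\\
$D_n$, $n\geq4$ even & $\{2\}\cup\NN_{\geq4}$ & $2$ & $4$\\
$D_n$, $n\geq5$ odd & $\NN_{\geq4}$ & $4$ & $4$\\
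$\E_6$ & $\NN_{\geq3}$ & $3$ & $3$\\
$B_3$, $\G_2$, $\F_4$, $\E_7$, $\E_8$ & $\NN_{\geq2}$ & $2$ & $2$\\
\hline
\end{tabular}
\end{center}
\end{thm}

For comparison, it is proved in~\cite{An} that $s_m(G)\geq m(G)$ for simply connected simple groups, that $s_m(G)=2$ if all $G$-modules are self-dual, and that $s_s(G)\leq e(G)m(G)$. Here $e(G)$ is the number of copies that guarantees finite generic stabilisers. For $\SL_n$ this upper bound is at least~$n^2$, while the exact value is~$n$. The two tables give the following statement, which is Conjecture~1 of~\cite{An}.

\begin{thm}\label{thm-conj}
For every simple group~$G$, simply connected or not, $s_m(G)=m(G)$.
\end{thm}

Some related work should be mentioned. For simply laced groups, formula~\eqref{expected} agrees with the saturation conjecture of Kapovich and Millson~\cite{KM}. In type~$A$ we simply deduce it from the theorem of Knutson and Tao~\cite{KT}. The entry $\PSO_{4n}$ would also follow from the saturation theorem for even spin groups in the recent preprint~\cite{OAI}, which we do not use. The use of the PRV theorem and of Weyl group elements of order three comes from~\cite{An}, where the first idea is attributed to Timashev. The proof of Theorem~\ref{thm-criterion} builds on Vinberg's approach to stability through invariant ideals and weight semigroups~\cite{Vi}, and on Popov's contraction of actions~\cite{Po86}. The actions $G:(G/P)^m$ were studied by Popov~\cite{Po07} and Devyatov~\cite{De}, who looked for open orbits, and by Burness, Guralnick and Saxl~\cite{BGS}, who looked for finite stabilisers. For us the relevant property is reductivity of the stabiliser.

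\section{The semigroups $M(G)$}

\subsection{Auxiliary statements}

Fix a maximal torus~$T$, and let $\WW$ be the Weyl group. For a weight~$\lambda$ of the simply connected cover of~$G$ let $V(\lambda)$ be the irreducible module with extremal weight~$\lambda$. Call a collection $(\lambda_1,\dots,\lambda_k)$ of dominant weights \emph{admissible} if $V(\lambda_1)\otimes\dots\otimes V(\lambda_k)$ has a nonzero invariant. Let $\Gamma_m$ be the set of all~$\lambda$ such that the collection $(\lambda,\dots,\lambda)$ of length~$m$ is admissible. Thus $m\in M(G)$ means that $\Gamma_m$ contains all dominant weights of~$G$.

The sum of the modules $V(\lambda)$ over all dominant~$\lambda$, with the Cartan product, is an integral domain. Hence, for a connected reductive subgroup~$H$, the pairs of dominant weights $(\mu,\lambda)$ with $V_H(\mu)\subseteq V(\lambda)$ form a semigroup. In particular, admissible collections of a given length can be added, and $\Gamma_m$ is a semigroup. Clearly $\Gamma_k\cap\Gamma_m\subseteq\Gamma_{k+m}$.

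\begin{lemma}\label{cyclic}
If $(\lambda_1,\dots,\lambda_k)$ is admissible, then $\lambda_1+\dots+\lambda_k\in\Gamma_m$ for all $m\geq k$. In particular, if $V(\lambda)$ is self-dual, then $2\lambda\in\Gamma_m$ for all $m\geq2$.
\end{lemma}

\begin{proof}
Extend the collection by zeros to length~$m$ and add up its $m$ cyclic shifts.
\end{proof}

We need three known theorems. The first is the PRV theorem.

\begin{thm}[\cite{Ku,Ma}]\label{PRV}
For any weights $\lambda,\mu$, dominant or not, $V(\lambda+\mu)$ occurs in $V(\lambda)\otimes V(\mu)$. Consequently, a dominant weight~$\lambda$ lies in~$\Gamma_m$ if some $m$ elements of~$\WW\lambda$ have zero sum.
\end{thm}

\begin{thm}[\cite{KT}]\label{saturation}
A collection of dominant weights of~$\SL_n$ is admissible if its sum lies in the root lattice and some positive multiple of the collection is admissible.
\end{thm}

In~\cite{KT} this is stated for three weights. The general case follows, because a product of Schur functions is the skew Schur function of the disjoint union of their diagrams.

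For the third theorem let $K_N$ be either $\Ort_N$ or $\Sp_N$, and let $\mathfrak d_r$ be $\mathfrak{so}_{2r}$ or $\mathfrak{sp}_{2r}$ respectively. Denote by $[p_1,\dots,p_r]_N$ the irreducible $K_N$-module whose Young diagram has columns of lengths $p_1\geq\dots\geq p_r\geq0$. Here $p_1+p_2\leq N$ in the orthogonal case and $p_1\leq N/2$ in the symplectic case. Let $U_r(\nu)$ be the irreducible $\mathfrak d_r$-module with highest weight~$\nu$.

\begin{thm}[skew duality, {\cite[\S3.8]{Ho}}]\label{howe}
As a module over $K_N\times\mathfrak d_r$,
\[
\Lambda(\kk^N\otimes\kk^r)=\bigoplus_{p_1,\dots,p_r}[p_1,\dots,p_r]_N\otimes U_r\left(\tfrac N2-p_r,\dots,\tfrac N2-p_1\right).
\]
The isomorphism $\Lambda(\kk^N\otimes\kk^{r+s})\cong\Lambda(\kk^N\otimes\kk^r)\otimes\Lambda(\kk^N\otimes\kk^s)$ is compatible with the standard embedding $\mathfrak d_r\oplus\mathfrak d_s\subseteq\mathfrak d_{r+s}$.
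\end{thm}

For each of the two series let $\Sigma_m$ be the set of triples $(N,p,q)$ such that $[p,q]_N^{\otimes m}$ has a nonzero $K_N$-invariant.

\begin{lemma}\label{additive}
The set $\Sigma_m$ is closed under addition.
\end{lemma}

\begin{proof}
Take $K_N$-invariants in $\Lambda(\kk^N\otimes\kk^{2m})\cong\Lambda(\kk^N\otimes\kk^2)^{\otimes m}$. We see that $(N,p,q)\in\Sigma_m$ if and only if the $\mathfrak d_2^{\oplus m}$-module $U_2(\frac N2-q,\frac N2-p)^{\boxtimes m}$ occurs in $U_{2m}(\frac N2,\dots,\frac N2)$. The embedding $\mathfrak d_2^{\oplus m}\subseteq\mathfrak d_{2m}$ does not depend on~$N$, and both highest weights are linear in $(N,p,q)$. So the semigroup property applies.
\end{proof}

In types $B_n$, $C_n$, $D_n$ put $\pi_k=\varepsilon_1+\dots+\varepsilon_k$ for $0\leq k\leq n$.

\begin{lemma}\label{obstruction}
If $\pi_k\in\Gamma_3$ in type~$C_n$, then $3k\leq2n$.
\end{lemma}

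\begin{proof}
By assumption $V(\pi_k)\subseteq V(\pi_k)^{\otimes2}$. Write $S^a=S^a\kk^2$. Theorem~\ref{howe} with $r=s=1$ shows that $S^{n-k}\boxtimes S^{n-k}$ occurs in the restriction of the $\mathfrak{sp}_4$-module $U_2(n,n-k)$ to $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. This module is contained in $S^n\kk^4\otimes S^{n-k}\kk^4$, and $S^j\kk^4=\bigoplus_{a+b=j}S^a\boxtimes S^b$. By the Clebsch--Gordan formula each of its constituents $S^u\boxtimes S^v$ has $u+v\geq n-(n-k)=k$. Hence $2(n-k)\geq k$.
\end{proof}

Finally, as shown in \cite[\S2.2]{An}, each of the Weyl groups of types $\G_2$, $\F_4$, $\E_6$, $\E_8$ contains an element~$w$ with
\begin{equation}\label{order3}
\Id+w+w^2=0.
\end{equation}

\subsection{Calculation of $M(G)$ for simple groups}

\begin{proof}[Proof of Theorem~\ref{thm-M}]
For simply connected groups we use~\eqref{expected}. In particular, every dominant weight lies in~$\Gamma_{c(G)}$. Every character of the centre is the central character of an irreducible module, so $M(G)\subseteq z(G)\NN$. Also $1\notin M(G)$.

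\emph{Case 1: $G=\SL_n/\mu_d$.} Here $z(G)=n/d$. For $m<n$ there are no nonconstant invariants of $m$ covectors, so the $G$-module $S^n\kk^n$ shows that $m\notin M(G)$. Let $m\geq n$ be divisible by~$n/d$, and let $\lambda$ be a dominant weight of~$G$. Since $\lambda\in\Gamma_n$, Lemma~\ref{cyclic} gives $n\lambda\in\Gamma_m$. The weight $m\lambda$ lies in the root lattice, so $\lambda\in\Gamma_m$ by Theorem~\ref{saturation}.

\emph{Case 2: $G=\SO_{2n+1}$.} The semigroup of dominant weights is generated by $\pi_1,\dots,\pi_n$. The modules $V(\pi_k)=\Lambda^k\kk^{2n+1}$ extend to $\SL_{2n+1}$, so $\pi_k\in\Gamma_{2n+1}$. Thus $M(G)$ contains $2$ and $2n+1$. Invariants of fewer than $2n+1$ vectors are generated by scalar products, so $M(G)$ contains no smaller odd number.

\emph{Case 3: $G=\PSp_{2n}$, $n\geq3$.} A Young diagram with an even number of cells has an even number of odd columns. Therefore every dominant weight of~$G$ is a sum of weights
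\begin{equation}\label{generators}
\pi_p+\pi_q,\qquad n\geq p\geq q\geq0,\quad p\equiv q\pmod2.
\end{equation}
For the symplectic series $\Sigma_5$ contains $(2,0,0)$ trivially, $(2,1,1)$ by Lemma~\ref{cyclic}, and $(4,2,0)$ because $[2,0]_4$ has dimension~$5$. Since
\[
(2n,p,q)=q\,(2,1,1)+\tfrac{p-q}2\,(4,2,0)+(n-p)\,(2,0,0),
\]
Lemma~\ref{additive} gives $5\in M(G)$. As $2\in M(G)$, only $m=3$ remains. If $n\geq4$, the largest even $k\leq n$ satisfies $3k>2n$, and $3\notin M(G)$ by Lemma~\ref{obstruction}. Let $n=3$. The weights $2\pi_p$ lie in~$\Gamma_3$ by Lemma~\ref{cyclic}. The other two weights~\eqref{generators} are $\WW$-conjugate to $(1,-1,0)$ and $(2,-1,-1)$. The cyclic shifts of each of these vectors have zero sum, so $3\in M(G)$ by Theorem~\ref{PRV}.

\smallskip
In the next two cases $G$ has type~$D_n$, $n\geq4$, and $s=\varpi_n=\pi_n/2$. The diagram automorphism preserves~$\Gamma_m$, so for $\SO_{2n}$ and $\PSO_{2n}$ it suffices to consider weights with nonnegative last coordinate. For odd~$n$ the weight~$4s$ lies in the root lattice. It is not self-dual, and it is not in~$\Gamma_3$ by \cite[Lemma~6]{An}. Hence $M(G)\subseteq\NN_{\geq4}$ for odd~$n$.

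\emph{Case 4: type $D_n$, centre of order~$2$.} If $n$ is even, then $2\in M(G)$ and $M(G)=2\NN$. Let $n$ be odd, so that $G=\SO_{2n}$, and let $m\geq4$ be even. The weights $\pi_k$ with $k<n$ are self-dual and therefore lie in~$\Gamma_m$. The collection $(s,s,s,s,0,\dots,0)$ of length~$m$ is admissible. Adding its $m/2$ cyclic shifts by an even number of places, we get $\pi_n=2s\in\Gamma_m$.

\emph{Case 5: $G=\PSO_{2n}$.} Again it suffices to treat the weights~\eqref{generators}. Let $p<n$. Then $V(\pi_p+\pi_q)$ is the restriction of $[p,q]_{2n}$ and is self-dual. For the orthogonal series $\Sigma_3$ contains $(1,0,0)$, $(3,2,0)$ and $(2q+1,q,q)$. Indeed, in these modules $-\Id$ acts trivially, and the highest weight for the special orthogonal group is twice a self-dual weight of the spin group. We have
\[
(2n,p,q)=(2q+1,q,q)+\tfrac{p-q}2\,(3,2,0)+t\,(1,0,0)
\]
with $t\geq2n-2p-1>0$. So $\pi_p+\pi_q$ lies in $\Gamma_2\cap\Gamma_3$, and hence in all $\Gamma_m$ with $m\geq2$.

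Let $p=n>q$. Since $q\equiv n\pmod 2$, the square of the half-spin module contains the self-dual module $\Lambda^q\kk^{2n}$. Thus $(s,s,\pi_q)$ is admissible, and $\pi_n+\pi_q\in\Gamma_m$ for all $m\geq3$ by Lemma~\ref{cyclic}. For $p=q=n$ apply the same lemma to $(2s,2s)$ if $n$ is even, and to $(s,s,s,s)$ if $n$ is odd. Together with $c(G)\in M(G)$ this gives $M(G)=\NN_{\geq c(G)}$.

\emph{Case 6: $G$ is the adjoint group of type~$\E_6$.} We have $3\in M(G)$, and $2\notin M(G)$ because $3\varpi_1$ is not self-dual. It remains to prove that $4,5\in M(G)$. The weights in $\mathcal X=\{\varpi_1,\varpi_5\}$ lie in one nonzero class modulo the root lattice. Their duals, which form $\mathcal Y=\{\varpi_6,\varpi_3\}$, lie in the other. So the dominant weights of~$G$ are generated by $\varpi_2$, $\varpi_4$, the sums of three elements of~$\mathcal X$, the sums of three elements of~$\mathcal Y$, and the sums $x+y$ with $x\in\mathcal X$, $y\in\mathcal Y$. The weights $\varpi_2,\varpi_4$ lie in $\Gamma_2\cap\Gamma_3$.

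All triples of elements of~$\mathcal X$ are admissible. For constant triples this is known. For the other two it follows from Theorem~\ref{PRV}, since $V(\varpi_3)=V(\varpi_5)^*$ and, in terms of simple reflections,
\[
\varpi_3=\varpi_1+s_1\varpi_1=\varpi_5+s_5s_6s_4s_5s_2s_4s_3s_1\varpi_1.
\]
By duality the same holds for~$\mathcal Y$, and Lemma~\ref{cyclic} takes care of the sums of three weights. Moreover, $V(y)\subseteq V(x)^{\otimes2}$ and $V(x)\subseteq V(y)^{\otimes2}$ for all $x\in\mathcal X$, $y\in\mathcal Y$. So in an admissible collection we may replace $y$ by $x,x$, or $x$ by $y,y$. This shows that all terms of the sums
\[
(x,x,y,y)+(y,y,x,x),\qquad (x,x,x,x,y)+(y,y,y,y,x)
\]
are admissible. Hence $x+y\in\Gamma_4\cap\Gamma_5$.

\emph{Case 7: $G$ is the adjoint group of type~$\E_7$.} It suffices to show that $3\in M(G)$. Write a dominant weight of~$G$ as $2\mu+\nu$, where $\mu$ is dominant and $\nu$ is a sum of distinct fundamental weights. Then $2\mu\in\Gamma_3$ by Lemma~\ref{cyclic}, and $\nu$ lies in the root lattice. Normalise the roots to have square length~$2$. The weight~$\varpi_7$ is minuscule, so one can pass from $\varpi_7$ to $-\varpi_7$ inside $\WW\varpi_7$ by subtracting simple roots one at a time. Along this path the scalar product with~$\nu$ is an integer, drops by $0$ or~$1$ at each step, and ends at the negative of its initial value. So it vanishes somewhere. Thus some $\nu'\in\WW\nu$ is orthogonal to~$\varpi_7$, that is, lies in the span of the subsystem~$\E_6$. By~\eqref{order3} we have $\nu'+w\nu'+w^2\nu'=0$ for some~$w$ in the Weyl group of this subsystem, and $\nu\in\Gamma_3$ by Theorem~\ref{PRV}.
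\end{proof}

\subsection{Calculation of $M(G)$ for semisimple groups}

\begin{proof}[Proof of Proposition~\ref{prop-M}]
An irreducible $G$-module has the form $V=V_1\otimes\dots\otimes V_s$ with $V_i$ irreducible over~$G_i$, and $(V^{\otimes m})^G=\bigotimes_i(V_i^{\otimes m})^{G_i}$. Every irreducible $G_i$-module appears as~$V_i$ for some~$V$, because the restriction map $\kk[G]\to\kk[G_i]$ is surjective. Both inclusions follow.
\end{proof}

\section{The semigroups $S(G)$ and stability indices}

\subsection{Auxiliary facts about stabilisers in general position}

We use the following results.
\begin{enumerate}
\item[(a)] For an action on a variety there is a dense open set on which either all stabilisers are reductive and conjugate, or none is reductive (Richardson, see \cite[\S7]{PV}). In the first case we say that the stabiliser in general position (s.g.p.) is reductive.
\item[(b)] A stable action has reductive s.g.p. The converse holds for a connected semisimple group acting on an affine variety whose algebra of functions is factorial and has only constant units~\cite{Po70}.
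\item[(c)] An orthogonal representation of a reductive group is stable. If $R_1,R_2\subseteq G$ are reductive, then so is $R_1\cap gR_2g^{-1}$ for generic~$g$~\cite{Lu72}.
\item[(d)] An action of a reductive group~$D$ on an affine variety~$Y$ is stable if and only if every nonzero $D$-invariant ideal of~$\kk[Y]$ contains a nonzero invariant~\cite{Vi}.
\end{enumerate}
To see~(d), note that if a nonzero invariant~$f$ vanishes on all orbits of nonmaximal dimension, then all orbits in $\{f\neq0\}$ are closed. Conversely, if an invariant ideal contains no nonzero invariant, then its zero set maps onto $Y/\!\!/D$ and so contains all closed orbits.

Call a group \emph{toral} if its identity component is a torus, that is, if its Lie algebra has no nonzero nilpotent elements. The projectivised nilpotent cone is complete, so the points with toral stabiliser form an open set. A group is reductive if and only if a given normal subgroup with toral quotient is reductive. For a reductive group~$R$ let $R'$ be the derived group of its identity component. It follows that the stabiliser of a point in~$R$ is reductive if and only if its stabiliser in~$R'$ is; in that case the two stabilisers have the same semisimple part.

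Let $P\subseteq G$ be a parabolic subgroup. We call the pair $(P,m)$ \emph{good} if the s.g.p.\ of $G:(G/P)^m$ is reductive, and then denote this s.g.p.\ by~$R_m(P)$. This property depends only on the Lie algebras. By~(c), if $(P,k)$ and $(P,m)$ are good, then so is $(P,k+m)$. If $R_m(P)$ is toral, then $(Q,k)$ is good for all parabolic $Q\subseteq P$ and all $k\geq m$.

Suppose that $P$ is conjugate to the opposite subgroup~$P^-$. Let $L=P\cap P^-$, and let $\LieN$ be the Lie algebra of the unipotent radical of~$P^-$. The open orbit in $(G/P)^2$ is $G/L$, and the open cell of~$G/P$ is $L$-isomorphic to~$\LieN$. Hence, as in~\cite{Po07},
\begin{equation}\label{levi}
G:(G/P)^m\quad\text{and}\quad L:\LieN^{m-2}\quad\text{have the same generic stabilisers.}
\end{equation}
In particular, $(P,2)$ is good in this case.

For a weight~$\lambda$ let $P(\lambda)$ be the parabolic subgroup containing~$T$ whose roots~$\alpha$ satisfy $\langle\lambda,\alpha^\vee\rangle\geq0$. Let $\LieP(\lambda)$ be its Lie algebra, and put $P_i=P(\varpi_i)$.

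\begin{lemma}\label{slice}
Let $\lambda_1+\dots+\lambda_m=0$, and let $x$ be the base point of $Y=\prod_iG/P(\lambda_i)$. Then the identity component of~$G_x$ is the Levi subgroup~$K$ whose roots are orthogonal to all~$\lambda_i$. The s.g.p.\ of $G:Y$ is reductive if that of $K':\cN$ is, where $\cN=T_xY/T_x(Gx)$.
\end{lemma}

\begin{proof}
Nonnegative numbers $\langle\lambda_i,\alpha^\vee\rangle$ with zero sum all vanish, which proves the first claim. Under the embedding $Y\subseteq\PP(\bigotimes_iV(\lambda_i))$ the point~$x$ is represented by a vector~$v$ of weight zero. The orbit of a $T$-fixed vector is closed. So there is a homogeneous invariant~$f$ of positive degree with $f(v)\neq0$, and $Gx$ is closed in the smooth affine variety $Y\cap\{f\neq0\}$. By the slice theorem~\cite{Lu73}, the actions $G:Y$ and $G_x:\cN$ have the same s.g.p.
\end{proof}

\subsection{Reduction to flag varieties}

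Let $G$ be simply connected. For a set~$J$ of fundamental weights let $\Gamma(J)$ be the monoid it generates, and let $\cA_J=\bigoplus_{\nu\in\Gamma(J)}V(\nu)$ with the Cartan product. This is the algebra $\kk[G]^{[P,P]}$ for a suitable parabolic subgroup~$P$. It is finitely generated and factorial, its units are constant, and its spectrum~$X_P$ contains $G/[P,P]$ as a dense orbit~\cite{VP}. The algebra $\cA_J^{\otimes m}$ is an algebra of the same kind for~$G^m$.

Theorem~\ref{thm-criterion} is the case of the diagonal subgroup in the next proposition. The general case is needed for an induction below.

\begin{stmt}\label{criterion}
Let $G$ be simply connected, and let $D\subseteq G^m$ be a connected semisimple subgroup invariant under the cyclic shift of the factors. The following conditions are equivalent:
\begin{enumerate}
\item $D:X^m$ is stable for every affine $G$-variety~$X$;
\item $D:Y^m$ has reductive s.g.p.\ for every $G$-module~$V$ and every closed invariant subvariety $Y\subseteq\PP(V)$;
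\item $D:(G/P)^m$ has reductive s.g.p.\ for every parabolic subgroup~$P$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $X$ be the cone over~$Y$. The stabiliser of a generic point of~$X^m$ is normal in the stabiliser of its image in~$Y^m$, with diagonalisable quotient. So (1) implies~(2) by~(b). Clearly (2) implies~(3). Assume~(3).

\emph{Step 1.} By the same comparison of stabilisers, $D:X_P^m$ has reductive s.g.p., so it is stable by~(b). By~(d), a nonzero $D$-invariant multigraded ideal of~$\cA_J^{\otimes m}$ contains a nonzero multihomogeneous invariant. The product of the cyclic shifts of this invariant is a nonzero invariant in the same ideal, and its multidegree has the form $(\kappa,\dots,\kappa)$.

Apply this to $J=\{\varpi_i\}$ and the ideal generated by $V(\varpi_i)^{\otimes m}$, for each~$i$. Multiplying the resulting invariants, we find $d\in\NN$ such that $V(d\nu)^{\otimes m}$ has a nonzero $D$-invariant for every dominant~$\nu$.

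\emph{Step 2.} Let $\hat\mu=(\mu_1,\dots,\mu_m)$ be a dominant weight of~$G^m$, let $B_1\subseteq V(\hat\mu)$ be a nonzero $D$-submodule, and put $\lambda=\sum_i\mu_i$. We claim that for some $k\in\NN$ the Cartan product $B_1\cdot V(\hat\nu)$ contains a nonzero $D$-invariant, where
\[
\hat\nu=(k\lambda-\mu_1,\dots,k\lambda-\mu_m).
\]
Let $J$ consist of the fundamental weights that occur in~$\lambda$. By Step~1 the ideal of $\cA_J^{\otimes m}$ generated by~$B_1$ contains an invariant $f\neq0$ of multidegree $(\kappa,\dots,\kappa)$ with $\kappa\in\Gamma(J)$. Choose $l\in\NN$ with $l\lambda-\kappa\in\Gamma(J)$, and a nonzero invariant $h\in V(d(l\lambda-\kappa))^{\otimes m}$. Then $f^dh$ is a nonzero invariant in this ideal, of multidegree $(dl\lambda,\dots,dl\lambda)$. This proves the claim with $k=dl$.

\emph{Step 3.} Let $X$ be an affine $G$-variety. As a $G^m$-module,
\[
C=\kk[X^m]=\bigoplus_{\hat\mu}V(\hat\mu)\otimes C_{\hat\mu},
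\]
where $C_{\hat\mu}$ is the space of highest vectors of weight~$\hat\mu$. The product of $u\otimes a\in V(\hat\mu)\otimes C_{\hat\mu}$ and $v\otimes b\in V(\hat\nu)\otimes C_{\hat\nu}$ equals $uv\otimes ab$ plus components whose highest weights are smaller than $\hat\mu+\hat\nu$ in the dominance order.

Let $I\subseteq C$ be a nonzero $D$-invariant ideal, and let $B\subseteq I$ be a nonzero finite-dimensional $D$-submodule. Choose a maximal~$\hat\mu$ for which the projection $B\to V(\hat\mu)\otimes C_{\hat\mu}$ is nonzero. Write this projection as $u\mapsto\sum_j\varphi_j(u)\otimes a_j$, where the~$a_j$ are linearly independent, the maps~$\varphi_j$ are $D$-equivariant, and $\varphi_1\neq0$. Apply Step~2 to $B_1=\varphi_1(B)$. By complete reducibility there is a $D$-invariant tensor $\sum_tu_t\otimes v_t\in B\otimes V(\hat\nu)$ with $\sum_t\varphi_1(u_t)v_t\neq0$.

The weights~$\mu_i$ are highest weights of the domain~$\kk[X]$, and each entry of~$\hat\nu$ is a nonnegative integer combination of them. So there is a nonzero $b\in C_{\hat\nu}$. The function $\sum_tu_t\cdot(v_t\otimes b)$ is $D$-invariant and lies in~$I$. By maximality of~$\hat\mu$, its component of type $\hat\mu+\hat\nu$ is
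\[
\sum_j\Bigl(\sum_t\varphi_j(u_t)v_t\Bigr)\otimes a_jb.
\]
The elements $a_jb$ are linearly independent, so this component is nonzero. Now (1) follows from~(d).
\end{proof}

By Theorem~\ref{thm-criterion}, $m\in S(G)$ exactly when all pairs $(P,m)$ are good. Hence $S(G)$ is a semigroup, depends only on the Lie algebra of~$G$, and equals $\bigcap_iS(G_i)$.

\subsection{Two lemmas on passing to smaller groups}

The first lemma is an analogue for three factors of Panyushev's theorem that $X\times X^\theta$ is stable, $\theta$ being the Weyl involution; see~\cite{Pa} and \cite[proof of Theorem~5]{An}.

\begin{lemma}\label{triple}
Let $G$ be simply connected, and let $\sigma$ be an automorphism of~$G$ which preserves~$T$ and satisfies $\Id+\sigma+\sigma^2=0$ on the Lie algebra of~$T$. Then for every affine $G$-variety~$X$ the action of~$G$ on~$X^3$ through $g\mapsto(g,\sigma g,\sigma^2g)$ is stable. In particular, $3\in S(G)$ in types $\G_2$, $\F_4$, $\E_6$, $\E_8$.
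\end{lemma}

\begin{proof}
We use induction on $\dim G$, starting with the trivial group. The automorphism~$\sigma^3$ is trivial on~$T$, hence inner. So $\sigma$ differs by an inner automorphism from a diagram automorphism~$\tau$ with $\tau^3=\Id$. The image of~$G$ in~$G^3$ is then conjugate to the shift-invariant subgroup $\{(g,\tau g,\tau^2g)\}$. By Proposition~\ref{criterion} it suffices to show, for each weight $\lambda\neq0$, that the diagonal action on $\prod_{i=0}^2G/P(\lambda_i)$ has reductive s.g.p., where $\lambda_i=\lambda\circ\sigma^i$.

We have $\lambda_0+\lambda_1+\lambda_2=0$. Let $K$ and~$\cN$ be as in Lemma~\ref{slice}. A root~$\alpha$ occurs in the tangent space once for each~$i$ with $\langle\lambda_i,\alpha^\vee\rangle<0$. If $\alpha$ is not a root of~$K$, there are one or two such indices, and $\alpha$ occurs once in the tangent space of the orbit. Comparing characters, we get an isomorphism of $K$-modules
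\[
\cN\cong\cN_0\oplus\cN_1\oplus\cN_2,
\]
where $\cN_i\subseteq\LieG$ is the sum of the root spaces with $\langle\lambda_j,\alpha^\vee\rangle<0$ for both $j\neq i$. The group~$K'$ is simply connected, $\sigma$-invariant and smaller than~$G$, and $\cN_i=\sigma^{-i}(\cN_0)$. So $K':\cN$ is the action on~$\cN_0^3$ through $g\mapsto(g,\sigma g,\sigma^2g)$. It is stable by induction, and Lemma~\ref{slice} applies.

For the last claim let $\sigma$ be conjugation by a representative of the element~\eqref{order3}. Since $\sigma$ is inner, the twisted action is isomorphic to the diagonal one.
\end{proof}

The second lemma reduces most calculations to maximal parabolic subgroups.

\begin{lemma}\label{descent}
Let $m\geq3$, let $(P,m)$ be good, and put $H=R_m(P)'$. Suppose that $m\in S(H)$ and that the group $\Out(H)$ of outer automorphisms has order at most~$2$. Then $(Q,m)$ is good for every parabolic subgroup $Q\subseteq P$.
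\end{lemma}

\begin{proof}
Let $Z$ be the centraliser of~$H$ in~$G$. For $y\in(G/P)^H$ the map $\LieG^H\to(T_y(G/P))^H$ is surjective. So the $Z$-orbits in $(G/P)^H$ are open and form a finite set~$\mathcal O$. The normaliser of~$H$ acts on~$\mathcal O$ through a subgroup of $\Out(H)$.

Choose a dense open set $\Omega\subseteq(G/P)^m$, invariant under~$G$ and under permutations of the factors, on which all stabilisers are conjugate to~$R_m(P)$. It is covered by the constructible sets $\Omega_o=\Omega\cap G(o_1\times\dots\times o_m)$, where $o\in\mathcal O^m$. If $x\in\Omega$ is fixed by~$H$, then $(G_x)'=H$. Therefore $\Omega_o$ and $\Omega_{o'}$ can meet only if $o$ and~$o'$ are conjugate under the normaliser of~$H$. Choose $o$ with $\Omega_o$ dense. Every permutation of~$o$ has the same property, so $o$ has at most two distinct permutations. As $m\geq3$, this forces $o_1=\dots=o_m$.

Let $x\in\Omega\cap o_1^m$. The fibres of $G/Q\to G/P$ over the points $x_1,\dots,x_m$ are translates of one another by elements of~$Z$, so they are isomorphic projective $H$-varieties. By Proposition~\ref{criterion}(2), the action of~$H$ on their product has reductive s.g.p. The same then holds for~$G_x$. Hence points with reductive stabiliser are dense in $(G/Q)^m$, and we conclude by~(a).
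\end{proof}

\subsection{Auxiliary facts about isotropic subspaces}\label{isotropic}

In this subsection $G=\SO_N$, $N\geq7$. Let $P$ be the stabiliser of an isotropic subspace~$A$ of dimension~$k$; all maximal parabolic subgroups have this form. Unless $N=2k$ with $k$ odd, $P$ is conjugate to~$P^-$, and in~\eqref{levi} we have
\[
L=\GL(A)\times\SO(V_0),\qquad\LieN=\Lambda^2A^*\oplus\Hom(A,V_0),\qquad\dim V_0=N-2k.
\]
Let $R\subseteq L$ be the stabiliser of a generic point $(\omega_i,\varphi_i)_{i=1}^{m-2}$ of~$\LieN^{m-2}$. Its image~$\bar R$ in $\GL(A)$ preserves the skew forms~$\omega_i$ and the quadratic forms $q_i(a)=(\varphi_ia,\varphi_ia)$. The kernel of $R\to\bar R$ is $\SO(U)$, where $U\subseteq V_0$ is the orthogonal complement of the nondegenerate subspace $\sum_i\varphi_i(A)$. Therefore
\begin{equation}\label{bar}
\text{if $\bar R$ is toral, then $(P,m)$ is good and $R_m(P)'=\SO(U)'$.}
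\end{equation}

\begin{lemma}\label{five}
If $m\geq5$ and $(N,k)\neq(8,4)$, then $(P,m)$ is good, and $R_m(P)'$ is trivial or isomorphic to~$\SO_d$ with $3\leq d<N$.
\end{lemma}

\begin{proof}
In the first two cases $P$ is assumed conjugate to~$P^-$. By~\eqref{bar} it suffices there to find one choice of $\omega_1,\omega_2,\omega_3,q_1,q_2$ with toral common stabiliser in $\GL(A)$.

\emph{Case 1: $k=2l$.} Split $A$ into planes $\Pi_1,\dots,\Pi_l$ with area forms~$\eta_a$. The forms $\omega_1=\sum_a\eta_a$ and $\omega_2=\sum_a(a+1)\eta_a$ have stabiliser $\prod_a\SL(\Pi_a)$. For this group a third skew form has components in $\Hom(\Pi_a,\Pi_b)$, $a<b$. If $l\geq3$, take the components $\Pi_1\to\Pi_b$ invertible and use them to identify the planes. Take a component $\Pi_2\to\Pi_3$ with distinct eigenvalues. The stabiliser is then toral. If $l\leq2$, then $V_0\neq0$, and we can choose $\varphi_1,\varphi_2$ so that $q_1+q_2$ is nondegenerate on each plane. Again the stabiliser is toral.

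\emph{Case 2: $k=2l+1$.} Take a basis $u_0,\dots,u_l,v_1,\dots,v_l$ of~$A$, and put
\[
\omega_1=\sum_{a=1}^lu_a^*\wedge v_a^*,\qquad\omega_2=\sum_{a=1}^lu_{a-1}^*\wedge v_a^*,\qquad\omega_3=g\omega_2,
\]
where $gu_0=u_0$, and $gu_a=v_a$, $gv_a=-u_a$ for $a\geq1$. Note that $g\omega_1=\omega_1$. The kernels of $\omega_1-t\omega_2$ and $\omega_1-t\omega_3$ are spanned by $u_0+\sum_{a\geq1}t^au_a$ and $u_0+\sum_{a\geq1}t^av_a$. A nilpotent operator annihilating the three forms kills all these vectors. They span~$A$, so the operator is zero.

\emph{Case 3: $N=2k$ and $k=2l+3$.} We find five subspaces with toral common stabiliser. Write $\kk^N$ as an orthogonal sum $\kk^6\oplus\kk^{4l}$. In $\kk^6$, with hyperbolic basis $e_{\pm1},e_{\pm2},e_{\pm3}$, let $B_1,\dots,B_4$ be the four coordinate isotropic $3$-spaces with an even number of negative indices. Their pairwise intersections are the six coordinate lines. In $\kk^{4l}$ take two complementary isotropic subspaces $C_1,C_2$, and let $C_3,C_4$ be the graphs of the forms $\omega_1,\omega_2$ of Case~1 on~$C_1$. These four subspaces are pairwise complementary.

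The subspaces $A_i=B_i\oplus C_i$ meet pairwise in the six lines, so they lie in one family. The identity component of their common stabiliser is $T_3\times\SL_2^l$, where $T_3$ is the diagonal torus of~$\SO_6$. The point~$A_1$ has an open neighbourhood which is equivariantly isomorphic to $\Lambda^2A_1^*$. This module contains $B_1^*\otimes C_1^*$, that is, three copies of the standard module of each factor~$\SL_2$. So a generic fifth subspace has trivial stabiliser in~$\SL_2^l$.
\end{proof}

\begin{lemma}\label{four}
If $n\geq5$ is odd, then $4\in S(\SO_{2n})$.
\end{lemma}

\begin{proof}
Consider $P(\lambda)$ with $\lambda$ dominant. If the last coordinate of~$\lambda$ is zero, then $-\lambda\in\WW\lambda$, so $(P(\lambda),2)$ and $(P(\lambda),4)$ are good. Otherwise write $\lambda=(a,b,\mu)$ with nonzero numbers $a,b$. We apply Lemma~\ref{slice} to the $\WW$-conjugates of~$\lambda$ given by the balanced collection of~\cite{An}:
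\[
\lambda_1=(a,b,\mu),\quad\lambda_2=(-a,-b,\mu),\quad\lambda_3=(a,-b,-\mu),\quad\lambda_4=(-a,b,-\mu).
\]
The roots of~$K$ are orthogonal to $\varepsilon_1$ and~$\varepsilon_2$. So $K'$ commutes with the reflection in~$\Ort_{2n}$ that interchanges $e_1$ and~$e_{-1}$. This reflection takes $\lambda_3$ to~$-\lambda_1$ and $\lambda_4$ to~$-\lambda_2$. Hence the $K'$-module $\bigoplus_i\LieG/\LieP(\lambda_i)$ is the sum of a module and its dual, and is orthogonal. The tangent space of the orbit is orthogonal too. A module is orthogonal exactly when it is self-dual and its symplectic irreducible constituents have even multiplicities. So $\cN$ is orthogonal, and it has reductive s.g.p.\ by (c) and~(b).
\end{proof}

We also note the case $m=3$, $N=2k+1$ with $k$ odd. Here $A=\ker\omega_1\oplus\ker\varphi_1$, and therefore
\begin{equation}\label{spinor}
R_3(P_k)=\Sp(\ker\varphi_1)\cong\Sp_{k-1}.
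\end{equation}

\subsection{Examples of diagonal actions that are not stable}

\begin{lemma}\label{examples}
Let $G$ be simple and simply connected, and let $m$ lie outside the set listed in Theorem~\ref{thm-S}. Then there is an affine variety~$X$ with an effective action of~$G$ such that $G:X^m$ is not stable.
\end{lemma}

\begin{proof}
For $m=1$ take $X_P$ with $P$ a Borel subgroup. The following examples are taken from~\cite{An}: the module $\kk^n$ for $\SL_n$ and $m<n$; the module $\kk^{2n}$ for $\Sp_{2n}$ and odd $m<2n$; the cone of highest vectors in $V(\varpi_1)$ for $\E_6$ and $m=2$; the cone of highest vectors in $V(\varpi_n)$ for $D_n$ with $n$ odd and $m=2,3$. For the two cones, $X^m$ has no nonconstant invariants.

It remains to treat $m=3$ in type~$B_n$, $n\geq4$, and in type~$D_n$, $n\geq4$ even. We find~$P$ such that $(P,3)$ is not good and $\kk[X_P]$ contains the spin module or both half-spin modules. Then the action on~$X_P$ is effective, and $X_P^3$ is not stable by~(b). We use the notation of Subsection~\ref{isotropic}.

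\emph{Case 1: $n$ is even.} In type~$B_n$ take $k=n$, so $P=P_n$. In type~$D_n$ take $k=n-1$, so $P=P_{n-1}\cap P_n$. In both cases $\ker\varphi_1$ is a proper subspace of~$A$ of odd dimension. The restriction of~$\omega_1$ to it has a one-dimensional kernel~$\kk u$, and $\omega_1(u,\cdot)\neq0$ on~$A$ by genericity. The transvections $a\mapsto a+t\,\omega_1(u,a)u$ preserve $\omega_1$ and~$\varphi_1$. They form a nontrivial normal unipotent subgroup of~$R$.

\emph{Case 2: type $B_n$ with $n\geq5$ odd.} Take $P=P_1\cap P_n$. The fibre of $(G/P)^3\to(G/P_n)^3$ over a generic triple of subspaces is $\PP(A_1)\times\PP(A_2)\times\PP(A_3)$. By~\eqref{spinor} the stabiliser of the triple is $\Sp_{n-1}$. Each $A_i$ is isomorphic to $A$ or~$A^*$, hence to $\kk^{n-1}\oplus\kk$, as a module over this group. So the fibre contains $(\kk^{n-1})^3$ as an invariant open set. Since $n-1\geq4$, the stabiliser of three generic vectors is not reductive: the transvections along the radical of their span form a normal subgroup.
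\end{proof}

\subsection{Proof of Theorems~\ref{thm-S} and~\ref{thm-conj}}

\begin{proof}[Proof of Theorem~\ref{thm-S}]
Let $G$ be simple. In view of Lemma~\ref{examples} we have to show that the listed numbers belong to~$S(G)$. If $-\Id\in\WW$, then $2\in S(G)$ by~\eqref{levi}.

\emph{Case 1: $G=\SL_n$.} Arrange a basis of~$\kk^n$ in a circle, and for $0<k<n$ consider the $n$ subspaces spanned by $k$ consecutive vectors. The Lie algebra of their common stabiliser is $T$-invariant. It contains the matrix unit~$e_{ab}$ only if every arc containing~$b$ contains~$a$. Then an arc would be invariant under rotation by $a-b$, which is impossible for $a\neq b$. So $R_n(P_k)$ is toral for all~$k$, and $S(G)\supseteq\NN_{\geq n}$.

\emph{Case 2: $G=\Sp_{2n}$.} Arrange a symplectic basis in the circular order $e_1,\dots,e_n$, $e_{-1},\dots,e_{-n}$. Arcs of length $k\leq n$ span isotropic subspaces. By Case~1, $R_{2n}(P_k)$ is toral, so $S(G)\supseteq\NN_{\geq2n}$.

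\emph{Case 3: $G=\SO_N$, $N\geq7$.} We have $4\in S(G)$, either because $2\in S(G)$ or by Lemma~\ref{four}. Let $m\geq5$. By Cases 1 and~2, $m\in S(\SO_d)$ for $3\leq d\leq6$. Since $|\Out(\SO_d)|\leq2$, Lemmas \ref{five} and~\ref{descent} give $m\in S(\SO_N)$ by induction on~$N$. The parabolic subgroups contained in the stabiliser of an isotropic $4$-space in~$\kk^8$ are reduced to the case $k=1$ by triality.

Let $N=7$ and $m=3$. For $k=1$ we have $\bar R\subseteq\GL_1$, and for $k=2$ we have $\bar R\subseteq\Ort_2$, because $q_1$ is nondegenerate. By \eqref{bar} and~\eqref{spinor} the pairs $(P_k,3)$ are good, and $R_3(P_k)'$ equals $\SO_4$, $\{1\}$, $\SL_2$ for $k=1,2,3$. Lemma~\ref{descent} and Case~1 give $3\in S(\SO_7)$.

\emph{Case 4: $G$ is $\G_2$, $\F_4$ or $\E_8$.} Here $2\in S(G)$, and $3\in S(G)$ by Lemma~\ref{triple}.

\smallskip
In the last two cases we use \cite[Theorem~6]{BGS}: the s.g.p.\ of $G:(G/P_i)^m$ is finite for $G=\E_6$, $m=4$, $i=3,4,5$, and for $G=\E_7$, $m=3$, $i=4,5$. Generic stabilisers of irreducible prehomogeneous modules are taken from~\cite{SK}.

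\emph{Case 5: $G=\E_6$.} By Lemma~\ref{triple}, $3\in S(G)$, so it suffices to treat $m=4,5$. By the result just quoted and the diagram symmetry, we need only consider parabolic subgroups contained in $P_2$ or~$P_1$.

For $P_2$ we use~\eqref{levi}, with $L'=\SL_6$ and $\LieN=\Lambda^3\kk^6\oplus\kk$. The stabiliser of a generic trivector has identity component $\SL(U_1)\times\SL(U_2)$, where $\kk^6=U_1\oplus U_2$ and $\dim U_i=3$. The second copy of~$\LieN$ contains $\Hom(U_1,U_2)\oplus\Hom(U_2,U_1)$, and a generic pair of such maps has toral stabiliser. So $R_4(P_2)$ is toral.

For $P_1$ take the weights $\varpi_1$, $-\varpi_6$, $\varpi_6-\varpi_1$ of the orbit $\WW\varpi_1$. By Lemma~\ref{slice} the stabiliser of the corresponding point of $(G/P_1)^3$ has identity component~$K$ with $K'=\Spin_8$. The orbit of this point is open, since $\dim K=30=78-3\cdot16$. As a $\Spin_8$-variety, the open cell of~$G/P_1$ is the sum of the two half-spin modules. Its s.g.p.\ is~$\G_2$. A second copy of the cell is the $\G_2$-module $(\kk^7\oplus\kk)^2$, with s.g.p.~$\SL_2$. Thus $(P_1,4)$ and $(P_1,5)$ are good, with $R_4(P_1)'=\G_2$ and $R_5(P_1)'=\SL_2$. Lemma~\ref{descent} applies by Cases 4 and~1.

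\emph{Case 6: $G=\E_7$.} It suffices to show that $3\in S(G)$. We apply~\eqref{levi} to~$P_i$ with $i\neq4,5$. Let $\LieN=\LieN_1\oplus\LieN_2\oplus\dots$ be the natural grading, and let $H_1$ be the identity component of the s.g.p.\ of $L':\LieN_1$. In the table modules are denoted by their dimensions.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$i$ & $L'$ & $\LieN_1,\ \LieN_2,\ \dots$ & $H_1$ & $R_3(P_i)'$\\
\hline
$1$ & $D_6$ & $32,\ 1$ & $A_5$ & $A_5$\\
$2$ & $A_6$ & $35,\ 7$ & $\G_2$ & $A_2$\\
$3$ & $A_1\times A_5$ & $2\otimes15,\ 1\otimes15,\ 2\otimes1$ & $A_1\times A_1\times A_1$ & $\{1\}$\\
$6$ & $D_5\times A_1$ & $16\otimes2,\ 10\otimes1$ & $\G_2\times A_1$ & $A_2$\\
$7$ & $\E_6$ & $27$ & $\F_4$ & $\F_4$\\
\hline
\end{tabular}
\end{center}
The last column comes from the action of~$H_1$ on~$\LieN_2$. For $i=1,7$ there is nothing to compute. For $i=2$ the action is $\G_2:\kk^7$, with s.g.p.~$\SL_3$. For $i=6$ it is $\G_2\times\SO_3:\kk^7\oplus\kk^3$, with s.g.p.\ $\SL_3\times\SO_2$. For $i=3$ it is the action of $\SL_2^3$ on skew forms on $\kk^2\oplus\kk^2\oplus\kk^2$, whose s.g.p.\ is toral by Case~1 of Lemma~\ref{five}. So all pairs $(P_i,3)$ are good. Every proper standard parabolic subgroup other than~$P_1$ lies in some~$P_i$ with $i\neq1$. To these $P_i$ Lemma~\ref{descent} applies, by Cases 1 and~4.

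\smallskip
It remains to compare arbitrary and effective actions of a semisimple group~$G$. Let $m\notin S(G)$. Write $G=(G_1\times G_2)/Z$, where both factors are simply connected, $Z$ is finite and central, $G_1$ is simple and $m\notin S(G_1)$. Let $X_1$ be the $G_1$-variety given by Lemma~\ref{examples}. The group~$G$ acts effectively on $X=(X_1\times G_2)/Z$. The action of $G_1\times G_2$ on $(X_1\times G_2)^m$ is not stable. The map from this variety onto~$X^m$ is finite and equivariant, so an orbit is closed if and only if its image is. Hence $G:X^m$ is not stable. The values of $s_m(G)$ and $s_s(G)$ can now be read off from~$S(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conj}]
By Theorems \ref{thm-M} and~\ref{thm-S}, both numbers are equal to~$c(G)$.
\end{proof}

\end{document}
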